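\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tO}{\tilde O}

\title{Energy-enhanced Lieb-Robinson bounds for repulsive\\ Bose-Hubbard Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For lattice bosons in $D$ dimensions and initial states of bounded density, the best general Lieb-Robinson velocity is $v\sim t^{D-1}$. Kuwahara and Lemm obtained $v\sim t^{D/(p-D-1)}$ for translation-invariant systems with on-site repulsion $n^p$, $p>D+1$. We remove translation invariance and reach the standard model $p=2$. For states of bounded energy density and $p\ge3$, $p>D-1$, we prove $v\sim t^{(D-1)/(p-D+1)}$ up to logarithms, both in trace norm and in expectation. Time-independent examples show that this is optimal for $p>3$. For the standard Bose-Hubbard model started from a Mott state, we prove $v\lesssim t^{1/4+\eta}$ in two dimensions and $v\lesssim t^{1/2+\eta}$ in every dimension, for any $\eta>0$.
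\end{abstract}

\section{Introduction}
A Lieb-Robinson bound (LRB) states that the commutator $[O(t),\tO]$ of two observables at distance $R$ stays small until $t$ is of order $R/v$ \cite{LR}. For spin systems, $v$ is a constant set by the norm of the local interactions \cite{NOS}. For bosons this norm is infinite. The velocity then depends on the initial state, and it may grow with time \cite{EG}.

\subsection{Bosonic propagation bounds}
We study Hamiltonians of the form
\begin{equation}\label{eq:H}
H=\sum_{x\sim y}J_{xy}\,b_x^\dagger b_y+\sum_x w(n_x).
\end{equation}
The standard Bose-Hubbard model has $w(n)=Un(n-1)$ with $U>0$. Particles move at bounded speed in these systems \cite{SHOE,FLS,KVS}. Linear or almost linear light cones for information are known for special initial states \cite{KS,YL,FLS}.

For general states of bounded density, Kuwahara, Vu and Saito \cite{KVS} proved $v\sim t^{D-1}$ up to logarithms. They also showed that a time-dependent Hamiltonian can attain this velocity. Elgart and Lemm \cite{EL} recently gave a shorter proof of the same exponent. See \cite{LRu} for a review and \cite{RSK} for long-range systems.

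Kuwahara and Lemm \cite{KL} found that repulsion can do better. Suppose that $w(n)=n^p+O(n^{p-\epsilon})$, that $H$ and the initial state are translation invariant, and that the energy density is finite. They obtained $v\sim t^{D/(p-D-1)}$ in expectation when $p>D+1$, and $v\sim t^{D/(p/2-D-1)}$ in trace norm when $p>2D+2$. Their work leaves three questions. Is the symmetry needed? Can $t^{D-1}$ be improved for the standard model? What is the true exponent?

\subsection{Statement of result}
The following is a special case of Theorems \ref{thm:A} and \ref{thm:B}. No symmetry is assumed.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a box or a torus of dimension $D$. Let $H$ be given by \eqref{eq:H} with bounded $J_{xy}$ and $w(n)=Un^p+U'n$, where $U>0$ and $p\ge2$. Put $\kappa=\min\{1,\frac{p-1}2\}$. Let $O,\tO$ be number-conserving observables of norm at most $1$, with supports of bounded diameter at distance $R\ge3$. Let $t\ge1$. The following hold with constants independent of $\Lambda$, $R$ and $t$.
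\begin{enumerate}
\item[(I)] If $\sup_x\tr(\rho n_x^p)\le C_p$, then
\[
\big\|\rho[O(t),\tO]\big\|_1^2+\big|\tr\big(\rho[O(t),\tO]\big)\big|\le C(\log R)^C\,R^{D-1}\Big(\frac tR\Big)^{p/\kappa}.
\]
\item[(II)] If $\sup_x\tr(\rho n_x^j)\le C_j$ for every $j$, as for a Mott state, then for all $\eta,k>0$,
\[
\big\|\rho[O(t),\tO]\big\|_1\le C_{\eta,k}\Big(\frac{t^{1+\alpha+\eta}}R\Big)^k,\qquad \alpha=\kappa\min\Big\{\frac{D-1}p,\frac1{p-1}\Big\}.
\]
\end{enumerate}
\end{theorem}

Part (I) gives $v\sim t^{\kappa(D-1)/(p-\kappa(D-1))}$ whenever $p>\kappa(D-1)$. The table lists some exponents of $t$ in the velocity bound.
\begin{center}
\begin{tabular}{l|cccc}
 & \cite{KVS,EL} & \cite{KL} & Part (I) & Part (II)\\\hline
$p=2$, $D=2$ & $1$ & -- & $1/3$ & $1/4$\\
$p=2$, $D=3$ & $2$ & -- & $1$ & $1/2$\\
$p=2$, $D\ge5$ & $D-1$ & -- & -- & $1/2$\\
$p=6$, $D=3$ & $2$ & $3/2$ & $1/2$ & $1/5$
\end{tabular}
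\end{center}
We compare the results with earlier work.
\begin{itemize}
\item For translation-invariant systems, the hypothesis of (I) is equivalent to bounded energy density. For $p\ge3$ our expectation bound is smaller than that of \cite{KL} by a factor $t/R^2$, up to logarithms. The trace norm now has the same light cone as the expectation.
\item For $p>3$, the general form of (I) is optimal up to logarithms (Theorem \ref{thm:opt}). The examples are time independent and the lower bounds concern the commutator itself. The examples in \cite{KL} instead saturate a moment bound.
\item Part (II) improves on $t^{D-1}$ for every $D\ge2$. For the standard model, the light cone has radius at most $t^{3/2+\eta}$ in all dimensions.
\end{itemize}
We do not settle whether Mott states of the standard model have a bounded velocity. This and the other remaining gaps are listed in Section \ref{sec:conc}.

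\subsection{Discussion}
The exponent in (I) has a simple origin. A ball of radius $R$ holds energy of order $R^D$. Spread along one line, this energy allows $q$ bosons per site, where $q^p\sim R^{D-1}$. Information runs along such a line at speed $q^\kappa$.

The difficulty is that the energy is uneven and moves, and that its location is not classical information. A uniform cutoff on the occupations loses a power of $R$. Our main step, Proposition \ref{prop:cross}, bounds the time needed to cross a shell in terms of its total energy alone. We split the shell in two, decompose according to the energy of each half, and use convexity. This can be iterated because energy moves more slowly than information. The dimension-free exponent in (II) comes from a separate, almost conserved higher-order energy (Lemma \ref{lem:growth}).

Several ingredients have precedents. Truncation and concatenation of short-time bounds follow \cite{KS,KVS,KL}. Exponentially weighted moments are used for particle numbers in \cite{EL}. Local energy has been propagated for the discrete nonlinear Schr\"odinger equation in \cite{DSS}, for Bose-Hubbard systems in \cite{KLR}, and for $\phi^4$ lattices in \cite{SKK}. We claim no novelty for the finite speed of energy as such. The square-root velocity of the truncated standard model, which underlies $\kappa=\frac12$, is due to Wang and Hazzard \cite{WH}. Lemma \ref{lem:growth} adapts the modified energy method from dispersive equations; see \cite{PTV}. The highly occupied line is the mechanism of \cite{KVS}, and we stabilize it by a local normal form as in \cite{DFFR}.

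\subsection{Organization of the paper}
Section \ref{sec:setup} states the general theorems. Section \ref{sec:strategy} derives the upper bounds from the crossing estimate and two energy lemmas, which are proved in Sections \ref{sec:cross} and \ref{sec:energy}. Section \ref{sec:conc} lists open problems. The lower bounds are proved in Appendix \ref{app}.

\section{Setup and main results}\label{sec:setup}
\subsection{Graph and notation}
Let $\Lambda$ be a finite connected graph with distance $d$, and write $X[r]=\{x:d(x,X)\le r\}$. We assume that $|x[r]|\le\gamma r^D$ for all sites $x$ and all $r\ge1$, where $D\ge1$. We put $n_X=\sum_{x\in X}n_x$ and denote spectral projections by $\one(\cdot)$. For a state $\rho$ on the bosonic Fock space, let $\|A\|_\rho=\|A\sqrt\rho\|_2$. Then $\|A\rho\|_1\le\|A\|_\rho$ and $\|\rho A\|_1\le\|A^\dagger\|_\rho$.

\subsection{Assumptions on the Hamiltonian and the observables}
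We take
\[
H=H_0+W,\qquad H_0=\sum_{\text{edges }\{x,y\}}h_{xy},\qquad W=\sum_xw_x(n_x),
\]
where $h_{xy}=J_{xy}b_x^\dagger b_y+J_{yx}b_y^\dagger b_x$, $J_{yx}=\overline{J_{xy}}$, $|J_{xy}|\le\bar J$ and $w_x(0)=0$. The Hamiltonian $H_Y$ consists of the terms supported in $Y$. We write $O(H',t)=e^{itH'}Oe^{-itH'}$, $O(t)=O(H,t)$ and $\rho(t)=e^{-itH}\rho e^{itH}$. All our Hamiltonians conserve the particle number. Identities involving unbounded operators can therefore be checked in finite-dimensional sectors.

\begin{assump}[Repulsion of order $p>1$]\label{ass}
Let $\omega_x(n)=w_x(n+1)-w_x(n)$. There are $c_w,C_w>0$ such that for all $x$ and $n$,
\[
w_x(n)\ge c_wn^p-C_w,\qquad |\omega_x(n)|\le C_w(n+1)^{p-1}.
\]
\end{assump}
We call $W$ \emph{regular} if also $|\omega_x(n+1)-\omega_x(n)|\le C_w(n+1)^{p-2}$. We set
\[
\kappa=\min\big\{1,\tfrac12\max\{1,p-1\}\big\}\ \text{ if $W$ is regular},\qquad\kappa=1\ \text{ otherwise},\qquad\beta=\kappa/p<1.
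\]

\begin{definition}
Fix $q_0$ and $K_0$. An observable is \emph{admissible} at scale $R$ if it has norm at most $1$, is supported on a set $X$ of diameter at most $K_0R$, and changes $n_X$ by at most $q_0$.
\end{definition}
Constants $c,C$ may depend on the parameters above and on the assumed moment bounds. They never depend on $\Lambda$, $R$ or $t$.

\subsection{Statement of main results}
In the next three theorems, $R\ge3$ is an integer, $t\ge1$, and $O$ is admissible at scale $R$ with support $X$. We write
\[
\varepsilon=C(\log R)^CR^{D-1}(t/R)^{p/\kappa}
\]
with a sufficiently large $C$, which may increase from line to line.

\begin{theorem}[Bounded energy density]\label{thm:A}
Let Assumption \ref{ass} hold and let $\sup_x\tr(\rho n_x^p)\le C_p$.
\begin{enumerate}
\item[(i)] The difference $\Delta=O(t)-O(H_{X[R]},t)$ satisfies $\|\Delta\|_\rho^2+|\tr(\rho\Delta)|\le\varepsilon$.
\item[(ii)] If $\|\tO\|\le1$ and $\tO$ is supported outside $X[2R]$, then $|\tr(\rho[O(t),\tO])|\le\varepsilon$. If $\tO$ is also admissible, then $\|[O(t),\tO]\|_\rho^2\le\varepsilon$.
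\end{enumerate}
\end{theorem}

\begin{theorem}[Bounded density]\label{thm:B}
Let Assumption \ref{ass} hold and let $\sup_x\tr(\rho n_x^j)\le C_j$ for all $j$. Let $\alpha=\kappa(D-1)/p$. If $W$ is regular, one may also take $\alpha=\kappa/(p-1)$. For $\eta>0$ and $R\ge t^{1+\alpha+\eta}$ there is an operator $O_R$, supported on $X[R]$ and independent of $\rho$, such that
\[
\|O(t)-O_R\|_\rho\le C_{\eta,k}R^{-k}\qquad\text{for every }k.
\]
\end{theorem}

The on-site interactions allowed in \cite{KL} can have large increments $\omega_x$. The next result covers them. Its hypothesis is verified for translation-invariant systems in \cite[Section 2.4]{KL}.

\begin{theorem}[Arbitrary on-site interactions]\label{thm:C}
Let the $w_x$ be arbitrary, let $p>1$, and put $\kappa=1$. Suppose that $\tr(\rho(u)n_x^p)\le C_p$ for all $x$ and all $u\in[0,t]$. Then there is an operator $O_R$ supported on $X[R]$ with
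\[
|\tr\rho(O(t)-O_R)|\le t\,\varepsilon,\qquad\|O(t)-O_R\|_\rho^2\le t^2\varepsilon.
\]
\end{theorem}
The resulting velocities are $t^{D/(p-D+1)}$ and $t^{(D+1)/(p-D+1)}$, for all $p>D-1$. Each improves on its counterpart in \cite{KL}.

\begin{theorem}[Optimality]\label{thm:opt}
Let $J_{xy}=1$ and $\delta>0$. In each case below, for all large $R$ and on a torus with side of order $R$, there are a state with $\sup_x\tr(\rho n_x^p)\le C$, admissible Hermitian $O,\tO$ at distance $R$, and a time $s\in[0,t]$ such that
\begin{equation}\label{eq:lower}
\|[O(s),\tO]\|_\rho^2\ge c\min\{1,R^{D-1}(t/R)^p\}.
\end{equation}
\begin{enumerate}
\item[(a)] $p>3$, $w(n)=n^p$ and $1\le t\le R^{1-\delta}$. Here $\rho$ is translation invariant.
\item[(b)] $p>\max\{2,D-1\}$, $w(n)=n^p+O(n^{p-1/2})$ is a certain fixed function obeying Assumption \ref{ass}, and $1\le t\le R^{1-(D-1)/p-\delta}$. Here $O$ acts on a single site.
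\end{enumerate}
\end{theorem}
The trace norm $\|\rho[O(s),\tO]\|_1$ is at least half the left side of \eqref{eq:lower}. So for $p>D-1$, no bound $C(t^\zeta/R)^a$ with $a>0$ and $\zeta<p/(p-D+1)$ holds for these classes. For $3<p\le D-1$, part (a) gives a signal of order one across distance $R$ in time $1$.

\subsection{Proof of Theorem \ref{thm:main} assuming Theorems \ref{thm:A} and \ref{thm:B}}
The interaction is regular, and both claims are trivial for bounded $R$. For (I), apply Theorem \ref{thm:A}(ii) to $O^\dagger,\tO^\dagger$ at scale $\lfloor(R-1)/2\rfloor$. For (II), we may assume $R\ge2t^{1+\alpha+\eta}$. Then $[O(t),\tO]=[O(t)-O_{R-1},\tO]$. Apply Theorem \ref{thm:B} to $\rho$ and to $\tO\rho\tO^\dagger$, whose moments are also bounded, and repeat the argument for the adjoints.\qed

\section{Proof strategy for the upper bounds}\label{sec:strategy}
\subsection{Local energies}
Let $\lambda$ be a large integer, eventually of order $\log R$. Put
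\[
M=\lambda^{6\max\{p,\,p/(p-1)\}},\qquad e_x=w_x(n_x)+M.
\]
We call the setting of Theorem \ref{thm:C} the \emph{rough case}, and there we put $e_x=n_x^p+M$ instead. In both cases,
\begin{equation}\label{eq:e}
c(n_x^p+M)\le e_x\le C(n_x^p+M),\qquad(n_x+1)+(n_x+1)^{p-1}\le C\lambda^{-6}e_x.
\end{equation}
For $0<\mu\le1$, a \emph{$\mu$-weight} is a positive function $f$ with $f_x\le e^\mu f_y$ whenever $x\sim y$. We write $\E_f=\sum_xf_xe_x$ and $\E_X=\sum_{x\in X}e_x$.

For an integer $Q\ge1$, define
\[
a^Q|n\rangle=\sqrt{\phi_Q(n)}\,|n-1\rangle,\qquad\phi_Q(n)=\max\{0,\min\{n,2Q+1-n\}\}.
\]
Then $\|a^Q\|\le\sqrt Q$, and $[a^Q,a^{Q\dagger}]$ is a function of $n$ with values in $\{-1,0,1\}$. The \emph{truncated model} $(Y,N)$ is $H_Y$ with each $b_x$ replaced by $a_x^N$, acting on $\bigotimes_{x\in Y}\operatorname{span}\{|0\rangle,\dots,|2N\rangle\}$. It coincides with $H_Y$ on states with at most $N$ particles.

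\begin{lemma}[Energy moments]\label{lem:energy}
For $H$ or any truncated model, any $\mu$-weight $f$ and any integer $1\le k\le\lambda^4$,
\[
\|\E_f^k\,e^{-isH}\,\E_f^{-k}\|\le Ce^{Ck\mu|s|}.
\]
In the rough case the bound holds with $\mu$ replaced by $1$ on the right.
\end{lemma}

\begin{lemma}[Growth of occupation numbers]\label{lem:growth}
Let $W$ be regular and let $\rho$ be as in Theorem \ref{thm:B}. Then for all $\nu>0$ and $t\ge1$,
\[
\sup_x\sup_{0\le u\le t}\tr(\rho(u)n_x^\nu)\le C_\nu\,t^{D+\nu/(p-1)}.
\]
\end{lemma}

\subsection{The crossing estimate}
Consider a truncated model $(Y,N)$ and a function $\xi:Y\to\mathbb Z$ that changes by at most $1$ along each edge. For an interval $I\subset\mathbb Z$, let $\E_I$ be the sum of the $e_x$ with $\xi(x)\in I$, and let $P_{I,E}=\one(\E_I\le E)$. We say that $A,B$ are \emph{separated by $I$} if both have norm at most $1$, $A$ is supported on $\{\xi<\min I\}$, and $B$ is supported on $\{\xi>\max I\}$. Put
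\[
T(\ell,E)=\lambda^{-9}\,\ell\,(\ell/E)^\beta.
\]

\begin{prop}[Crossing time of a shell]\label{prop:cross}
Let $|Y|,N\le e^\lambda$. Let $I$ consist of $\ell\ge\lambda^3$ integers, and let $A,B$ be separated by $I$. Then for all $E>0$,
\[
\|[A(s),B]\,P_{I,E}\|\le e^{-\lambda^2/2}\qquad\text{if }|s|\le T(\ell,E).
\]
In the rough case the same holds if in addition $|s|\le\lambda^{-2}$.
\end{prop}

We first transfer this estimate to the Fock space.

\begin{lemma}[One step]\label{lem:step}
Let $O$ be supported on $X$, with $\|O\|\le1$, and change $n_X$ by at most $q_0$. Let $\lambda^3\le\ell\le E\le e^{\lambda/3}$ and $Y=X[\ell+1]$, with $|Y|\le e^\lambda$. Let $0\le s\le T(\ell,E)$, and in the rough case also $s\le\lambda^{-2}$. Put $\Delta=O(s)-O(H_Y,s)$.
\begin{enumerate}
\item[(a)] Let $\Pi$ project onto the configurations with $n_{Y[1]}\le e^\lambda/2$ and with $\E_{Y\cap x[\ell]}\le E$ for all $x$ at distance $\ell+1$ from $X$. For every state $\rho$,
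\[
\|\Delta\|_\rho\le e^{-\lambda^2/3}+C\int_0^s\|(n_{Y[1]}+1)(1-\Pi)\|_{\rho(u)}\,du.
\]
\item[(b)] Let $f$ be a $\mu$-weight with $\mu s\le\lambda^{-2}$, $f\ge1$ on $Y\setminus X$ and $f\ge e^{-\lambda/2}$ on $Y[1]$. Let $P=\one(\E_f\le E/2)$ and $\mathfrak p=\tr\rho(1-P)$. Then $\|\Delta P\|+\|P\Delta\|\le e^{-\lambda^2/4}$, and hence
\[
\|\Delta\|_\rho\le e^{-\lambda^2/4}+2\sqrt{\mathfrak p},\qquad|\tr(\rho\Delta)|\le e^{-\lambda^2/4}+2\mathfrak p.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof assuming Lemma \ref{lem:energy} and Proposition \ref{prop:cross}]
Let $V$ be the sum of the $h_{xy}$ with $x\in Y$ and $y\notin Y$, and let $O_u=O(H_Y,u)$. By Duhamel's formula,
\[
\Delta=i\int_0^se^{i(s-u)H}[V,O_u]e^{-i(s-u)H}\,du.
\]
We insert $\Pi+(1-\Pi)$ to the right of the commutator. The operator $O_u$ changes $n_{Y[1]}$ by at most $q_0$, so it is a sum of $2q_0+1$ contractions, each with a definite change. Hence $\|[V,O_u](n_{Y[1]}+1)^{-1}\|\le C$. This gives the integral in (a).

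Next, $[V,O_u]\Pi$ is a sum of at most $Ce^\lambda$ bounded multiples of terms $b_y^\#[b_x^\#,O_u]\Pi$, where $b^\#$ is $b$ or $b^\dagger$ and $d(x,X)=\ell+1$. The factor $b_y^\#$ costs at most $e^{\lambda/2}$. On the range of $\Pi$, the commutator coincides with its version in the truncated model $(Y,\lfloor e^\lambda\rfloor)$, with $O$ compressed to that space. Proposition \ref{prop:cross} with $\xi=-d(\cdot,x)$ and $I=[-\ell,-1]$ bounds it by $e^{\lambda/2-\lambda^2/2}$. Since $s\le e^\lambda$, (a) follows.

In (b) we have $n_{Y[1]}+1\le e^{\lambda/2}\E_f$ and $1-\Pi\le\one(\E_f>E)$. Let $\psi=P\psi$ be a unit vector and $k=\lambda^4$. By Lemma \ref{lem:energy}, the integrand in (a) for this state is at most
\[
e^{\lambda/2}E^{1-k}\|\E_f^ke^{-iuH}\psi\|\le Ce^\lambda\,2^{-k}e^{Ck/\lambda^2}.
\]
This bounds $\Delta P$, and the same argument for $O^\dagger$ bounds $P\Delta$. For the last claim, write $\Delta=\Delta P+P\Delta(1-P)+(1-P)\Delta(1-P)$.
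\end{proof}

In the rest of this section $\lambda=\lceil C_0\log R\rceil$ with $C_0$ large. We may assume that $R$ is large. We call an error \emph{negligible} if it is smaller than every power of $1/R$.

\subsection{Proof of Theorem \ref{thm:A}}
Let $\ell=R-1$ and $Y=X[R]$, and define $E$ by $T(\ell,E)=t$. Thus $E=\ell(\ell/\lambda^9t)^{p/\kappa}$. If $E<\ell$, the claims are trivial. Otherwise $t\le R\lambda^{-9}$, and Lemma \ref{lem:step}(b) applies with $f=e^{-\lambda^2d(\cdot,Y)/R}$. By Markov's inequality,
\[
\mathfrak p\le2\tr(\rho\E_f)/E\le CMR^D/E\le\varepsilon.
\]
This proves (i).

For (ii), note that $[O(t),\tO]=[\Delta,\tO]$. We must account for the effect of $\tO$ on the state. Split $\E_f$ into its parts inside and outside $X[2R]$. Let $P_{\rm in}$ and $P_{\rm out}$ project onto the subspaces where the respective part is at most $E/4$. Then $P_{\rm in}P_{\rm out}\le P$, $[P_{\rm in},\tO]=0$ and $\|1-P_{\rm in}\|_\rho^2\le\varepsilon$. With $g=e^{-d(\cdot,Y)/R}$, we also have
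\[
1-P_{\rm out}\le e^{-\lambda^2/2}\E_g,\qquad\tr(\rho\E_g)\le CMR^D.
\]

Call $S$ \emph{tame} if $\|\E_g^{1/2}S\E_g^{-1/2}\|\le e^{C\lambda}$. For tame $S$, the norm $\|(1-P_{\rm out})S\|_\rho$ is negligible. The unitaries $e^{\pm itH}$ are tame, by Lemma \ref{lem:energy} with $k=1$ and operator monotonicity of the square root. An admissible operator with support $Z\ni z$ is tame, because $\E_g$ is within a factor $e^{C\lambda}$ of $g_z(n_Z+1)^p+\sum_{x\notin Z}g_xe_x$. It follows that $\Delta$ and $\Delta^\dagger$ are tame.

If $\tO$ is admissible, then
\[
\|\Delta\tO\|_\rho\le\|\Delta P\|+2\|(1-P_{\rm in})\tO\|_\rho+2\|(1-P_{\rm out})\tO\|_\rho\le\sqrt\varepsilon.
\]
Together with (i), this gives the second claim of (ii).

Now let $\tO$ be arbitrary. Both $\|P\Delta^\dagger\|$ and $\|(1-P_{\rm out})\Delta^\dagger\|_\rho$ are negligible, and so is $\|P_{\rm in}\Delta^\dagger\|_\rho$. Up to a negligible error, we therefore have
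\[
|\tr(\rho\Delta\tO)|\le\|\Delta^\dagger\|_\rho\,\|(1-P_{\rm in})\tO\|_\rho\le\varepsilon.
\]
The term $\tr(\rho\tO\Delta)$ is treated by taking adjoints.\qed

\subsection{Proof of Theorem \ref{thm:B}}
Given integers $\ell,m$, put $s=t/m$, $Y_j=X[j(\ell+1)]$, $O_0=O$ and $O_j=O_{j-1}(H_{Y_j},s)$. Each $O_j$ is a contraction that changes the particle number by at most $q_0$. Moreover,
\begin{equation}\label{eq:tele}
O(t)-O_m=\sum_{j=1}^m\Delta_j(t-js),\qquad\Delta_j=O_{j-1}(s)-O_j.
\end{equation}
Fix a small $\eta'>0$. For the two values of $\alpha$ we choose, respectively,
\[
\ell=\lceil t\rceil+\lambda^3,\quad E=R^{\eta'}\ell^D\qquad\text{and}\qquad\ell=\lambda^3,\quad E=R^{\eta'}t^{p/(p-1)}.
\]
In both cases, for all $x$, all $u\in[0,t]$ and each fixed $k$,
\begin{equation}\label{eq:mom}
\tr\big(\rho(u)\E_{x[\ell]}^{2k}\big)\le C_kR^D\big(\lambda^CR^{-\eta'}E\big)^{2k}.
\end{equation}
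In the first case this follows from Lemma \ref{lem:energy} with $f=e^{-d(\cdot,x)/\ell}$. In the second it follows from Lemma \ref{lem:growth}.

Take $m=\lceil t/T(\ell,E)\rceil$. If $\eta'$ is small enough, then
\[
m(\ell+1)\le2\ell+2\lambda^9t(E/\ell)^\beta\le\lambda^CR^{\eta'}t^{1+\alpha}\le R.
\]
So $O_R=O_m$ is supported on $X[R]$. Apply Lemma \ref{lem:step}(a) to each $\Delta_j$ in the state $\rho(t-js)$. By \eqref{eq:mom}, Markov's inequality and a union bound, $\tr\rho(u)(1-\Pi)$ is negligible. Also $\tr\rho(u)(n_{Y_j[1]}+1)^4\le R^C$. By the Cauchy--Schwarz inequality, each of the $m\le R$ terms in \eqref{eq:tele} is negligible.\qed

\subsection{Proof of Theorem \ref{thm:C}}
Use \eqref{eq:tele} with $m=\lceil t\lambda^2\rceil$ and $\ell+1=\lfloor R/m\rfloor$. If $\ell<\lambda^7$, the claim is trivial. Otherwise let $E=\ell(\ell\lambda^{-7})^p$, so that $T(\ell,E)=\lambda^{-2}$. Apply Lemma \ref{lem:step}(b) to $\Delta_j$ in the state $\rho(t-js)$, with the weight
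\[
f^{(j)}=e^{-d(\cdot,Y_j\setminus Y_{j-1})}+e^{1-\lambda/2}e^{-d(\cdot,Y_j)}.
\]
The shells $Y_j\setminus Y_{j-1}$ are disjoint and $m\le e^{\lambda/2}$, so $\sum_{j,x}f_x^{(j)}\le CR^D$. The probabilities $\mathfrak p_j$ therefore satisfy $\sum_j\mathfrak p_j\le CMR^D/E\le t\varepsilon$. Both claims follow, the second from $(\sum_j\sqrt{\mathfrak p_j})^2\le m\sum_j\mathfrak p_j$.\qed

\section{Proof of Proposition \ref{prop:cross}}\label{sec:cross}
In this section $H$ is the truncated model. In the rough case all times are restricted to $|s|\le\lambda^{-2}$. If $\xi$ omits a value in $I$, the two sides are decoupled and the commutator vanishes. We assume that it omits none. Then $\ell\le e^\lambda$, and for each subinterval $I'$ we have $P_{I',E}=0$ unless $E\ge|I'|$.

\subsection{Energy does not enter a shell quickly}
\begin{lemma}\label{lem:conf}
Let $I'\subset I$ be intervals with $\dist(I',\mathbb Z\setminus I)\ge r\ge\lambda^2$. If $E\ge1$ and $|s|\le r\lambda^{-4}$, then
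\[
\|(1-P_{I',(1+1/\lambda)E})\,e^{-isH}P_{I,E}\|\le e^{-\lambda^2}.
\]
\end{lemma}
\begin{proof}
Take $\mu=\lambda^2/r$ and $f_x=e^{-\mu\dist(\xi(x),I')}$. Since $\E_Y\le e^{C\lambda}$, we have $\E_f\le(1+\lambda^{-2})E$ on the range of $P_{I,E}$. On the range of the other projection, $\E_f>(1+\lambda^{-1})E$. Lemma \ref{lem:energy} with $k=\lambda^4$ bounds the norm by
\[
Ce^{C\lambda^2}\Big(\frac{1+\lambda^{-2}}{1+\lambda^{-1}}\Big)^{\lambda^4}\le e^{-\lambda^2}.\qedhere
\]
\end{proof}

\subsection{Thin shells}
We need a known type of commutator estimate (compare \cite{AP}), and we include a proof.

\begin{lemma}\label{lem:OL}
Let $n$ be Hermitian with spectrum in $\{0,\dots,2N\}$, and let $g$ be real with $|g(j+1)-g(j)|\le1$. Then $\|[g(n),B]\|\le C\log(2N)\|[n,B]\|$ for every $B$.
\end{lemma}
\begin{proof}
Say that $S$ has width $L$ if it only connects eigenvalues of $n$ that differ by less than $L$. For such $S$ we have $\|[g(n),S]\|\le CL\|S\|$. To see this, replace $g$ by a function that is constant on blocks of length $L$, at a cost $2L\|S\|$, and split $S$ into its three block diagonals.

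Let $\varphi$ be a Schwartz function with $\int\varphi=1$ and $\hat\varphi$ supported in $(-1,1)$. Then $B_L=\int\varphi(u)e^{iun/L}Be^{-iun/L}du$ has width $L$, and $\|B-B_L\|\le CL^{-1}\|[n,B]\|$. Let $2^k$ be the first power of two above $2N$, and write
\[
B=B_1+\sum_{j=1}^k(B_{2^j}-B_{2^{j-1}})+(B-B_{2^k}).
\]
The first term commutes with $n$. Each of the other $k+1$ terms contributes at most $C\|[n,B]\|$.
\end{proof}

\begin{lemma}\label{lem:base}
Let $|I|=\lambda^3$, let $A,B$ be separated by $I$, and let $|s|\le\lambda^{-3}E^{-\beta}$. Then $\|[A(s),B]P_{I,E}\|\le e^{C\lambda-\lambda^2}$.
\end{lemma}
\begin{proof}
We may assume that $E\ge1$, $s\ge0$ and $B=B^\dagger$.

\emph{Step 1: a lower cutoff.} Remove $\lambda^2$ points from each end of $I$ to get $I'$, and do so again to get $I''$. Let $Z=\xi^{-1}(I'')$ and $Q=\min\{N,\lceil C_1E^{1/p}\rceil\}$. Define $H'$ by replacing $a_x^N$ with $a_x^Q$ for $x\in Z$. If $\kappa<1$, also replace $\omega_x(n)$ with $\omega_x(\min\{n,2Q\})$ for $x\in Z$.

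For large $C_1$, \eqref{eq:e} gives $(H-H')P_{I'',4E}=0$. Also $\|H-H'\|\le e^{C\lambda}$. By Duhamel's formula and Lemma \ref{lem:conf},
\[
\|(e^{\pm isH}-e^{\pm isH'})P_{I',2E}\|\le e^{C\lambda-\lambda^2}.
\]
By Lemma \ref{lem:conf} again, $e^{-isH}P_{I,E}$ lies in the range of $P_{I',2E}$ up to an error $e^{-\lambda^2}$. Since $A$ commutes with $P_{I',2E}$, we obtain
\[
\|(A(H,s)-A(H',s))P_{I,E}\|\le e^{C\lambda-\lambda^2}.
\]
Since $B$ commutes with $P_{I,E}$, it suffices to bound $\|[A(H',s),B]\|$. From now on all operators evolve with $H'$, and $a_x=a_x^Q$.

\emph{Step 2: an integral inequality.} We use the basic Lieb-Robinson inequality \cite{NOS}. If a contraction $A'$ is supported in $S$, $B$ is supported outside $S$, and $V_S$ is the sum of the terms that join $S$ to its complement, then
\begin{equation}\label{eq:LR}
\|[A'(s),B]\|\le2\int_0^s\|[V_S(u),B]\|\,du.
\end{equation}
We shall define functions $\mathcal C_x$ for $x\in Z$ with $Q^{-1/2}\|[a_x(u),B]\|\le\mathcal C_x(u)\le e^{C\lambda}$, such that
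\begin{equation}\label{eq:int}
\mathcal C_x(s)\le C\lambda Q^\kappa\int_0^s\max_{y\in x[1]}\mathcal C_y(u)\,du\qquad\text{whenever }x[1]\subset Z.
\end{equation}

If $\kappa=1$, let $\mathcal C_x(s)$ be the supremum of $\|[A_x(s),B]\|$ over contractions $A_x$ on the site $x$. Then \eqref{eq:int} follows from \eqref{eq:LR} and the Leibniz rule.

If $\kappa<1$, let $F_x=\|[a_x(s),B]\|$ and $G_x=\|[n_x(s),B]\|$. Write $[a_x,a_x^\dagger]=\theta(n_x)$. The equations of motion are
\[
i\dot a_x=\omega_x(n_x)a_x+\theta(n_x)\sum_{y\sim x}J_{xy}a_y,\qquad i\dot n_x=\sum_{y\sim x}\big(J_{xy}a_x^\dagger a_y-J_{yx}a_y^\dagger a_x\big).
\]
Take the commutator with $B$. The term $\omega_x(n_x)[a_x,B]$ generates left multiplication by a unitary, so it does not affect $F_x$. By regularity, both $\omega_x$ and $\theta$ have Lipschitz constant at most $CQ^{2\kappa-1}$. Lemma \ref{lem:OL} gives
\[
F_x(s)\le C\int_0^s\Big(\lambda Q^{2\kappa-1/2}G_x+\max_{y\in x[1]}F_y\Big)du,\qquad G_x(s)\le CQ^{1/2}\int_0^s\max_{y\in x[1]}F_y\,du.
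\]
Thus $\mathcal C_x=F_x+Q^{\kappa-1/2}G_x$ satisfies \eqref{eq:int}.

\emph{Step 3: iteration.} Apply \eqref{eq:LR} to $A$ with $S=\{\xi\le r\}$, where $r$ is a midpoint of $I''$. Starting from the sites in $V_S$, we can iterate \eqref{eq:int} $\lambda^2$ times without leaving $Z$. Since $C\lambda Q^\kappa s\le C\lambda^{-2}$, we get $\|[A(s),B]\|\le e^{C\lambda-\lambda^2}$.
\end{proof}

\subsection{Doubling the thickness}
Let $\ell_0=\lambda^3$ and $\tau_0=\lambda^{-3}$, and define
\[
r_j=\lceil\ell_j/\lambda\rceil,\qquad\ell_{j+1}=2\ell_j+2r_j,\qquad\tau_{j+1}=2^{1+\beta}(1+1/\lambda)^{-2\beta}\tau_j.
\]
Only $j\le2\lambda$ will occur. In this range,
\begin{equation}\label{eq:scales}
2^j\lambda^3\le\ell_j\le C2^j\lambda^3,\qquad c\,2^{j(1+\beta)}\lambda^{-3}\le\tau_j\le2^{j(1+\beta)}\lambda^{-3}.
\end{equation}
Let $\delta_j$ be the supremum of $\|[A(s),B]P_{I_*,E}\|$ over all intervals $I_*\subset I$ of length $\ell_j$, all $A,B$ separated by $I_*$, all $E>0$ and all $|s|\le\tau_jE^{-\beta}$. We claim that
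\begin{equation}\label{eq:rec}
\delta_{j+1}\le\lambda\,(3\delta_j+4e^{-\lambda^2}).
\end{equation}

Let $|I_*|=\ell_{j+1}$, let $E\ge\ell_{j+1}$, and let $|s|\le\tau_{j+1}E^{-\beta}$. Split $I_*$ into a left part $I_1$ of length $\ell_j+2r_j$ and a right part $I_2$ of length $\ell_j$. Let $I_1'$ be the middle $\ell_j$ points of $I_1$. Decompose $P_{I_*,E}$ into the projections
\[
P^{(m)}=P_{I_*,E}\,\one\Big(\frac{m-1}\lambda E<\E_{I_1}\le\frac m\lambda E\Big),\qquad m=1,\dots,\lambda.
\]
Fix $m$ with $P^{(m)}\ne0$, and put
\[
E_1=\Big(1+\frac1\lambda\Big)\frac m\lambda E,\qquad E_2=\Big(1-\frac{m-1}\lambda\Big)E.
\]
Then $E_1+E_2\le(1+1/\lambda)^2E$. By convexity,
\[
\tau_jE_1^{-\beta}+\tau_jE_2^{-\beta}\ge\tau_{j+1}E^{-\beta}.
\]
So we can write $s=s_1+s_2$ with $|s_i|\le\tau_jE_i^{-\beta}$ and $|s_i|\le|s|$.

As in \cite{BHV}, let $A_1$ be the Haar average of $\mathcal U^\dagger A(s_1)\mathcal U$ over the unitaries $\mathcal U$ on $\{\xi>\max I_1'\}$. This is a contraction supported on $\{\xi\le\max I_1'\}$, and
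\[
\|(A(s_1)-A_1)P_{I_1',E_1}\|\le\delta_j.
\]
By \eqref{eq:scales} and $E\ge\ell_j$, we have $|s|\le4\ell_j\lambda^{-6}\le r_j\lambda^{-4}$. Lemma \ref{lem:conf} thus shows that $e^{-is_2H}P^{(m)}$ lies in the range of $P_{I_1',E_1}$ up to an error $e^{-\lambda^2}$. Therefore
\[
\|(A(s)-A_1(s_2))P^{(m)}\|\le\delta_j+2e^{-\lambda^2}.
\]
The operators $A_1,B$ are separated by $I_2$, and $P^{(m)}\le P_{I_2,E_2}$. Hence $\|[A_1(s_2),B]P^{(m)}\|\le\delta_j$. Since $B$ commutes with $P^{(m)}$, we conclude that
\[
\|[A(s),B]P^{(m)}\|\le3\delta_j+4e^{-\lambda^2}.
\]
Summing over $m$ proves \eqref{eq:rec}.

Lemma \ref{lem:base} and \eqref{eq:rec} give $\delta_j\le(7\lambda)^{2\lambda}e^{C\lambda-\lambda^2}\le e^{-\lambda^2/2}$. Now take the largest $j$ with $\ell_j\le\ell$, and any $I_*\subset I$ of length $\ell_j$. Then $P_{I,E}\le P_{I_*,E}$. By \eqref{eq:scales} and $\beta<1$,
\[
\tau_j\ge c\lambda^{-3}(\ell/\lambda^3)^{1+\beta}\ge\lambda^{-9}\ell^{1+\beta}.
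\]
This proves Proposition \ref{prop:cross}.\qed

\section{Proofs of the energy lemmas}\label{sec:energy}
Throughout this section, $f_{xy}=(f_x+f_y)/2$.

\subsection{Proof of Lemma \ref{lem:energy}}
Write $\E=\E_f$. Consider a Hermitian or anti-Hermitian matrix $S$ in the occupation basis. We say that it has \emph{strength} $\sigma$ if it only connects configurations that differ by moving one particle, and $\sum_{n'}|S_{n'n}|\le\sigma\E(n)$ for every $n$. By \eqref{eq:e}, one move changes $\E$ by a factor $1+O(\lambda^{-6})$. The Schur test then gives
\begin{equation}\label{eq:schur}
\|\E^jS\E^{-j-1}\|\le2\sigma,\qquad0\le j\le\lambda^4.
\end{equation}

Let $G=\E+\sum f_{xy}h_{xy}$, where the sum runs over the edges. By \eqref{eq:e}, $G-\E$ has strength $C\lambda^{-6}$. Hence $\E^jG\E^{-j-1}=1+O(\lambda^{-6})$. Since $G^j\E^{-j}=\prod_{i=0}^{j-1}\E^iG\E^{-i-1}$, it follows that
\begin{equation}\label{eq:comp}
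\|G^j\E^{-j}\|\le2,\qquad\|\E^jG^{-j}\|\le2,\qquad0\le j\le\lambda^4.
\end{equation}

Only differences of weights survive in the commutator with $H$:
\[
[G,H]=\sum_x\sum_{y\sim x}(f_x-f_{xy})[w_x,h_{xy}]+\frac12\sum_{e,e'}(f_e-f_{e'})[h_e,h_{e'}].
\]
Here $e,e'$ run over the edges. The entries of $[w_x,h_{xy}]$ are at most $C(n_x+1)^{p-1}(n_x+n_y+1)\le C(e_x+e_y)$. For $x\neq z$,
\[
[h_{xy},h_{yz}]=J_{xy}J_{yz}\,b_x^\dagger[b_y,b_y^\dagger]b_z-\mathrm{h.c.}
\]
has entries at most $C(e_x+e_z)$. This remains true in the truncated model, because $\|[a_y,a_y^\dagger]\|\le1$. So $[G,H]$ has strength $C\mu$. By \eqref{eq:schur} and \eqref{eq:comp},
\[
\|G^kHG^{-k}-H\|=\Big\|\sum_{j=0}^{k-1}G^j[G,H]G^{-j-1}\Big\|\le Ck\mu.
\]
Hence $\|G^ke^{-isH}G^{-k}\|\le e^{Ck\mu|s|}$, and \eqref{eq:comp} gives the claim. In the rough case take $G=\E$. Then $[G,H]=[\E,H_0]$ has strength $C$, and the same argument applies.\qed

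\subsection{Proof of Lemma \ref{lem:growth}}
By H\"older's inequality it suffices to treat $\nu=m(p-1)+1$ with $m\ge2$ even. Fix a site $z$. Let $f=e^{-d(\cdot,z)/t}$ and $S_r=\sum_xf_x(n_x+1)^r$. Put $\Phi_x(n)=\sum_{j<n}\omega_x(j)^m$. Jensen's inequality gives $\Phi_x(n)\ge n^{1-m}w_x(n)^m$, so
\[
c(n+1)^\nu-C\le\Phi_x(n)\le C(n+1)^\nu.
\]
Abbreviate $\omega_x=\omega_x(n_x)$. Define the Hermitian operator $\mathcal F=\mathcal F_0+\mathcal F_1$ by
\[
\mathcal F_0=\sum_xf_x\Phi_x(n_x),\qquad\mathcal F_1=\sum_{x\sim y}f_{xy}J_{xy}\sum_{i=0}^{m-1}b_x^\dagger\,\omega_x^i\,\omega_y^{m-1-i}\,b_y,
\]
where the sum runs over ordered pairs.

For any function $g$ we have $[g(n),b^\dagger]=b^\dagger(g(n+1)-g(n))$. Hence
\[
[H_0,\mathcal F_0]=-\sum_{x\sim y}J_{xy}\,b_x^\dagger(f_x\omega_x^m-f_y\omega_y^m)b_y,\qquad[W,\mathcal F_1]=\sum_{x\sim y}f_{xy}J_{xy}\,b_x^\dagger(\omega_x^m-\omega_y^m)b_y.
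\]
The leading terms cancel, and we are left with
\[
[H,\mathcal F]=\sum_{x\sim y}J_{xy}\frac{f_y-f_x}2\,b_x^\dagger(\omega_x^m+\omega_y^m)b_y+[H_0,\mathcal F_1].
\]
By regularity, the operators
\[
[b,b^\dagger\omega^i]=(n+1)\omega(n)^i-n\,\omega(n-1)^i,\qquad[b^\dagger,b^\dagger\omega^i]=(b^\dagger)^2\big(\omega(n)^i-\omega(n+1)^i\big)
\]
have entries $O((n+1)^{i(p-1)})$. By the Leibniz rule, both $\mathcal F_1$ and $[H_0,\mathcal F_1]$ are sums of local weighted shifts. A shift near $x$ has entries at most $Cf_x\max_{y\in x[2]}(n_y+1)^{\nu-p+1}$. The Cauchy--Schwarz inequality gives
\[
\pm\mathcal F_1\le CS_{\nu-p+1},\qquad\pm i[H,\mathcal F]\le\frac Ct\,S_\nu+CS_{\nu-p+1}.
\]

Let $\mathcal B=t^{D+\nu/(p-1)}$. Distinguishing whether $(n_x+1)^{p-1}$ exceeds $t/\eta$, we find $S_{\nu-p+1}\le(\eta S_\nu+C_\eta\mathcal B)/t$ for every $\eta>0$. So for a large constant $C'$, the operator $\mathcal F+C'\mathcal B$ is comparable to $S_\nu+\mathcal B$, and
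\[
\pm i[H,\mathcal F]\le\frac Ct\,(\mathcal F+C'\mathcal B).
\]
Since $\tr(\rho S_\nu)\le Ct^D$, Gronwall's lemma yields $\tr(\rho(u)S_\nu)\le C\mathcal B$ for $u\le t$.\qed

\section{Conclusions}\label{sec:conc}
Conservation of energy narrows the bosonic light cone without any spatial symmetry. It does so already for the standard model. For $p>3$ and bounded energy density, we have determined the bound up to logarithms.

Three points remain open. First, we do not know whether Mott states have a bounded velocity (compare Question 1 in \cite{KL}), and we do not claim that Theorem \ref{thm:B} is sharp. Second, we have no matching lower bound for regular interactions with $p\le3$. Third, our translation-invariant example uses observables with large support, while our single-site example uses a state that is not translation invariant. Imposing both restrictions at once might allow a better bound. Finally, we have treated on-site interactions only, whereas the general theorems of \cite{KL} allow a finite range.

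\appendix
\section{States that saturate the bound}\label{app}
We prove Theorem \ref{thm:opt}. In both examples, one extra boson runs along a highly occupied path. Asymptotic notation refers to $R\to\infty$.

\subsection{Reduction to one particle}
Let $\Gamma=(\gamma_r)$ be a path or a cycle in the torus, along which path distance equals graph distance. Let $1\le q_x\le CR$ be integers with $q_x\le4q_y$ for $x\sim y$, and write $q_r=q_{\gamma_r}$. Let $n^0$ be a configuration with $n_x^0\le2q_x$ everywhere and $n_x^0=q_x-1$ on $\Gamma$. Assume that $\omega(q_r-1)=\omega_*$ does not depend on $r$.

We denote the configuration $n^0$ by $|\emptyset\rangle$. We identify $\ell^2(\Gamma)$ with the span of the configurations that have one more particle, located on $\Gamma$. Let $\mathcal L$ be spanned by the configurations with $n_x\in\{q_x-1,q_x\}$ on $\Gamma$ and $n_x=n_x^0$ elsewhere. For a constant $K$, let $\mathcal W$ be spanned by those with $|n_x-n_x^0|\le K$ for all $x$. Given $\epsilon>0$, call two distinct configurations \emph{nonresonant} if
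\[
|W(n)-W(n')|\ge\epsilon^{-1}\min\{q_x:n_x\ne n'_x\}.
\]
We shall need the following condition.
\begin{quote}
(NR) If $n\in\mathcal L$ and $n'\in\mathcal W\setminus\mathcal L$ have the same particle number and differ only on a set of diameter at most $K$, then they are nonresonant.
\end{quote}

\begin{lemma}\label{lem:nf}
For each $\delta'>0$ there is $K$ with the following property. If \textup{(NR)} holds with $\epsilon\le R^{-\delta'}$, then there are a unitary $\mathcal U$ on $\mathcal W$, a number $E_0$, and a Hermitian operator $h$ on $\ell^2(\Gamma)$ such that, for $|s|\le R$ and unit vectors $\phi\in\ell^2(\Gamma)$,
\[
e^{-isH}\mathcal U|\emptyset\rangle=e^{-isE_0}\mathcal U|\emptyset\rangle+o(1),\qquad e^{-isH}\mathcal U\phi=e^{-is(E_0+\omega_*)}\mathcal Ue^{-ish}\phi+o(1).
\]
Here $h=\sqrt q\,(h_0+v)\sqrt q$, where $h_0$ is the adjacency matrix of $\Gamma$, and $v$ has range at most $K$ and norm $O(\epsilon)$.

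The unitary $\mathcal U$ is a product of $O(1)$ exponentials. Each generator is a sum of number-conserving terms of range at most $K$ and norm $O(\epsilon)$. There are $O(1)$ terms per site, all within distance $K$ of the support of $n^0$. These terms and the entries of $v$ depend only on the data within distance $K$, covariantly under translations.
\end{lemma}

\begin{proof}
Let $H'$ be the compression of $H$ to $\mathcal W$, which is a tensor product of spaces of bounded dimension. Say that an operator has \emph{order $j$} if it is a sum of number-conserving terms of bounded range, $O(1)$ per site, and the terms near $x$ have norm $O(q_x\epsilon^j)$. The hopping has order $0$. Fix a large integer $m$.

Suppose that $H'$ has been conjugated to $W+Z+V$ plus a remainder. Suppose also that $Z$ has order $0$ and no nonresonant entries, and that $V$ has order $j$. Let $V'$ be the nonresonant part of $V$, and put $S_{nn'}=V'_{nn'}/(W(n)-W(n'))$. Then $S$ is anti-Hermitian and $[S,W]=-V'$. Its terms have the same supports as those of $V$, and norm $O(\epsilon^{j+1})$. They vanish away from the support of $n^0$, where energy differences are $O(1)$. Taylor's formula to order $m$ gives
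\[
e^S(W+Z+V)e^{-S}=W+(Z+V-V')+V''+O(R^{D+1}\epsilon^m),
\]
where $V''$ has order $j+1$.

Start from $Z=0$. After $m$ steps we have
\[
\mathcal U^\dagger H'\mathcal U=W+Z+O(R^{D+1}\epsilon^m),
\]
where $Z$ is the resonant part of the hopping plus an operator of order $1$. Every term produced comes from a connected cluster of hops. The size of the cluster is bounded in terms of $m$ alone, and we take $K$ much larger than this bound.

By (NR), $Z$ preserves $\mathcal L$. So $|\emptyset\rangle$ is an eigenvector of $W+Z$, with an eigenvalue $E_0$. The restriction of $W+Z$ to $\ell^2(\Gamma)$ is $E_0+\omega_*+h$, with $h$ as stated.

It remains to compare $H$ with $H'$. Let $\chi_x=\one(|n_x-n_x^0|=K)$, and expand $\mathcal U^\dagger\chi_x\mathcal U$ in nested commutators up to an error $O(\epsilon^m)$. For large $K$, each term annihilates $\mathcal L$, since it contains too few hops. Hence $\|(H-H')\mathcal U\psi\|=O(R^{D+1}\epsilon^m)$ for unit vectors $\psi\in\mathcal L$. Take $m>(D+2)/\delta'$ and apply Duhamel's formula.
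\end{proof}

In both examples $O$ is a Hermitian unitary supported on a set $X\ni\gamma_0$. It acts on $\mathcal W$ by exchanging the occupations $q_0-1$ and $q_0$ at $\gamma_0$; in this appendix $q_0$ stands for $q_{\gamma_0}$. We take $\tO=(-1)^{n_{\tilde X}}$, where $\tilde X=\{x:d(x,X)\ge R\}$. Only $O(1)$ terms in the generators of $\mathcal U$ will fail to commute with $O$ or $\tO$. So both observables commute with $\mathcal U$ up to $O(\epsilon)$.

Let $\Omega=\mathcal U|\emptyset\rangle$. Up to $o(1)$, we have $\tO\Omega=\pm\Omega$, and $O(s)\Omega$ is a phase times $\mathcal Ue^{ish}\delta_0$. Therefore
\begin{equation}\label{eq:signal}
\|[O(s),\tO]\Omega\|=2\,\|\one_{\tilde X}\,e^{ish}\delta_0\|+o(1).
\end{equation}

\subsection{Proof of Theorem \ref{thm:opt}(a)}
Take a torus of side $L=6R$, and let $\Gamma$ be the first coordinate axis. Let $q_x=q=\lceil L/4t\rceil$ everywhere, and let $n^0=0$ off $\Gamma$.

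To check (NR), measure the energy of each site relative to $n^0$, with chemical potential $\omega_*=\omega(q-1)\asymp q^{p-1}$. On $\Gamma$, the occupations $q-1$ and $q$ then cost nothing. Any other occupation in $\mathcal W$ costs a positive amount of order $q^{p-2}$. An occupied site off $\Gamma$ contributes at most $-\omega_*/2$, which dominates. So (NR) holds with $\epsilon=Cq^{3-p}$, and this is a negative power of $R$.

Let $X=\{x_1=0\}$. If exactly one site of $X$ has at least $q/2$ particles, $O$ exchanges the occupations $q-1$ and $q$ there. Otherwise $O$ acts as the identity.

The matrix $h$ is circulant. Its dispersion relation is $\Theta(k)=2q\cos k+O(q\epsilon)$, with the error measured in $C^2$. For $s=L/4q\le t$ and $\psi=e^{ish}\delta_0$,
\[
\sum_r\cos\frac{2\pi r}L\,|\psi_r|^2=\frac1L\sum_k\cos\Big(s\,\Theta\big(k+\tfrac{2\pi}L\big)-s\,\Theta(k)\Big)\longrightarrow\frac1{2\pi}\int_0^{2\pi}\cos(\pi\sin k)\,dk.
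\]
The limit is the Bessel value $J_0(\pi)\approx-0.30$. Since $\cos(2\pi r/L)\ge\frac12$ for $|r|\le R$, we get $\|\one_{\tilde X}\psi\|^2\ge\frac13$. By \eqref{eq:signal}, $\|[O(s),\tO]\Omega\|\ge1$.

The state $|\Omega\rangle\langle\Omega|$ is invariant under translations along $\Gamma$. Average it over the transverse translations, which leave $O$ and $\tO$ fixed. The $p$th moment at each site is then at most $(q+K)^pL^{1-D}+K^p$. Let $\rho$ be this average with probability $\min\{1,L^{D-1}q^{-p}\}$, and the vacuum otherwise. Then $\rho$ has bounded $p$th moments and satisfies \eqref{eq:lower}.\qed

\subsection{Proof of Theorem \ref{thm:opt}(b)}
\emph{The interaction.} For each power of two $Q\ge2^{10}$, let $S_Q=\{Q-1,Q\}$ if $Q$ is a power of four, and $S_Q=\{Q\}$ otherwise. Put
\[
w(n)=Q^p+Q^{p-1}\dist(n,S_Q)\qquad\text{for }|n-Q|\le\sqrt Q.
\]
Put $w(n)=n^p$ if $|n-Q|\ge2\sqrt Q$ for all such $Q$, and interpolate linearly in between. Then $w(n)=n^p+O(n^{p-1/2})$, and Assumption \ref{ass} holds.

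\emph{The configuration.} Let $\sigma=(D-1)/p<1$, let $C_1$ be a large integer, and take a torus of side $4C_1R$. Write $|x|=d(x,0)$. Let $q_x$ be the largest power of four that does not exceed $q_*(1+|x|)^\sigma$, where $q_*=C_2R^{1-\sigma}/t$.

Choose $y$ uniformly at random in $[1,2]^D$. Let $\Gamma$ start at $0$ and visit the points $\lfloor4^jy\rfloor$, $j\ge0$, in turn. Between consecutive points it increases one coordinate at a time. Stop after $C_1R$ steps. Then $|\gamma_r|=r$, and $\Gamma$ has $O(\log R)$ corners. A point on the $j$th leg has norm of order $4^j$ and shares $D-1$ coordinates with the endpoints of that leg. Hence
\begin{equation}\label{eq:prob}
\mathbb P(x\in\Gamma[K])\le C(1+|x|)^{1-D}.
\end{equation}
Put $n_x^0=2q_x$ on $\Gamma[K]\setminus\Gamma$ and $n^0_x=0$ outside $\Gamma[K]$. Let $X=\{0\}$.

Here $\omega_*=0$. On $\mathcal W$, no site can have lower energy than in $n^0$. A site of $\Gamma[K]$ that leaves its well costs at least $q_x^{p-1}$. If no such site leaves its well, then a particle must have moved from $\Gamma$ to the complement of $\Gamma[K]$, and this distance exceeds $K$. So (NR) holds with $\epsilon=Cq_*^{2-p}$, again a negative power of $R$.

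\emph{Time spent at each site.} We use a positive commutator argument. Let $T=\sum_r1/q_r$, which does not depend on $y$. Given $C_1$, choose $C_2$ so that $T\le t$. Let $\eta>0$ be small and let $\Pi=\one(|h|\le\eta q_*)$. For a unit vector $\phi=\Pi\phi$, put $\psi(s)=e^{ish}\phi$ and $u=\sqrt q\,\psi$. Let $\mathcal M$ be the supremum of $\int_0^T|u_r|^2ds$ over all $r$ and all such $\phi$. We claim that $\mathcal M\le14$.

Write $h_1=h_0+v$. The vector $h\phi$ is in the range of $\Pi$ and has norm at most $\eta q_*$. Thus
\begin{equation}\label{eq:small}
\int_0^T|(h_1u)_r|^2ds\le(\eta q_*/q_r)^2\,\mathcal M.
\end{equation}
For $r<r'$, define a Hermitian contraction $A$ by $\langle z,Az\rangle=\sum_{r\le j<r'}\operatorname{Im}(\bar z_jz_{j+1})$. Then
\[
-\frac d{ds}\langle\psi,A\psi\rangle=\langle u,i[h_0,A]u\rangle+\langle u,i[v,A]u\rangle+2\operatorname{Im}\big\langle u,(q^{-1/2}Aq^{1/2}-A)h_1u\big\rangle.
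\]
We estimate the three terms. Set $u_j=0$ outside the path.
\begin{itemize}
\item The first equals $\mathcal P_{r'}-\mathcal P_r$, where $\mathcal P_r=|u_r|^2+|u_{r+1}|^2-\operatorname{Re}\big(\overline{(h_0u)_r}\,u_{r+1}\big)$. By \eqref{eq:small}, the last part of $\mathcal P_r$ integrates to at most $(C\eta+o(1))\mathcal M$.
\item The matrices $v$ and $A$ are translation invariant, and so commute, except near $O(\log R)$ points. These are the corners, the jumps of $q$, the two ends, $r$ and $r'$. The second term therefore integrates to $O(\epsilon\log R)\mathcal M$.
\item The third involves only the bonds where $q$ jumps. The levels of $q$ form a geometric sequence, so by \eqref{eq:small} this term integrates to at most $C\eta\mathcal M$.
\end{itemize}
For small $\eta$ and large $R$, it follows that for all $r$ and $r'$,
\[
\int_0^T|u_r|^2ds\le\int_0^T\big(|u_{r'}|^2+|u_{r'+1}|^2\big)ds+2+\tfrac12\mathcal M.
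\]
Average over $r'$ with the weights $1/(Tq_{r'})$. Since $\sum_j|u_j|^2/q_j=1$, the integral on the right averages to at most $5$. This proves the claim. Consequently,
\begin{equation}\label{eq:escape}
\frac1T\int_0^T\|\one_{r<R}\,\psi(s)\|^2ds\le\frac{14}T\sum_{r<R}\frac1{q_r}\le CC_1^{\sigma-1}.
\end{equation}

\emph{Conclusion.} For an integer $N_0\ge K$, let $z_r=(q_0/q_r)^{1/2}\cos(\pi r/2)(1-r/N_0)_+$. Then $z_0=1$ and $\|z\|^2\le N_0$, and for large $R$ we have $\|hz\|\le Cq_*N_0^{(\sigma-1)/2}$. Fix $N_0$ so large that $\|(1-\Pi)z\|\le\frac12$. Then $\|\Pi\delta_0\|\ge c_0:=1/(2\sqrt{N_0})$. With $\phi=\Pi\delta_0/\|\Pi\delta_0\|$, we obtain
\[
\|\one_{r\ge R}\,e^{ish}\delta_0\|\ge|\langle\psi(s),e^{ish}\delta_0\rangle|-\|\one_{r<R}\,\psi(s)\|\ge c_0-\|\one_{r<R}\,\psi(s)\|.
\]
Choose $C_1$ large. By \eqref{eq:escape} and \eqref{eq:signal}, the average of $\|[O(s),\tO]\Omega\|^2$ over $s\in[0,T]$ is at least $c_0^2$ for every $y$. So its average over $y$ is at least $c_0^2$ at some time $s\le t$.

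By \eqref{eq:prob} and $\sigma p=D-1$, the average of $|\Omega\rangle\langle\Omega|$ over $y$ has $p$th moments at most $Cq_*^p$. Let $\rho$ be this average with probability $q_*^{-p}=cR^{D-1}(t/R)^p$, and the vacuum otherwise. Then $\rho$ has bounded $p$th moments and satisfies \eqref{eq:lower}.\qed

\begin{thebibliography}{99}\footnotesize
\bibitem{AP} A.~B. Aleksandrov and V.~V. Peller, Estimates of operator moduli of continuity, J. Funct. Anal. 261 (2011).
\bibitem{BHV} S. Bravyi, M.~B. Hastings and F. Verstraete, Lieb-Robinson bounds and the generation of correlations and topological quantum order, Phys. Rev. Lett. 97, 050401 (2006).
\bibitem{DFFR} N. Datta, R. Fern\'andez, J. Fr\"ohlich and L. Rey-Bellet, Low-temperature phase diagrams of quantum lattice systems II, Helv. Phys. Acta 69 (1996).
\bibitem{DSS} B. Dodson, A. Soffer and T. Spencer, The nonlinear Schr\"odinger equation on $\mathbb Z$ and $\mathbb R$ with bounded initial data: examples and conjectures, arXiv:2003.08849.
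\bibitem{EG} J. Eisert and D. Gross, Supersonic quantum communication, Phys. Rev. Lett. 102, 240501 (2009).
\bibitem{EL} A. Elgart and M. Lemm, Lieb-Robinson bounds for Bose-Hubbard Hamiltonians via path expansions, arXiv:2611.02263.
\bibitem{FLS} J. Faupin, M. Lemm and I.~M. Sigal, On Lieb-Robinson bounds for the Bose-Hubbard model, arXiv:2109.04103.
\bibitem{KL} T. Kuwahara and M. Lemm, Symmetry-enhanced Lieb-Robinson bounds for a class of Bose-Hubbard type Hamiltonians, arXiv:2405.04672.
\bibitem{KLR} T. Kuwahara, M. Lemm and C. Rubiliani, preprint on energy propagation and on-site energy accumulation (2025), as cited in \cite{RSK}.
\bibitem{KS} T. Kuwahara and K. Saito, Lieb-Robinson bound and almost-linear light cone in interacting boson systems, Phys. Rev. Lett. 127, 070403 (2021).
\bibitem{KVS} T. Kuwahara, T.~V. Vu and K. Saito, Effective light cone and digital quantum simulation of interacting bosons, Nat. Commun. 15 (2024), arXiv:2206.14736.
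\bibitem{LRu} M. Lemm and C. Rubiliani, Lieb-Robinson bounds for Bose-Hubbard Hamiltonians: a review with a simplified proof, arXiv:2603.26209.
\bibitem{LR} E.~H. Lieb and D.~W. Robinson, The finite group velocity of quantum spin systems, Commun. Math. Phys. 28 (1972).
\bibitem{NOS} B. Nachtergaele, Y. Ogata and R. Sims, Propagation of correlations in quantum lattice systems, J. Stat. Phys. 124 (2006).
\bibitem{PTV} F. Planchon, N. Tzvetkov and N. Visciglia, On the growth of Sobolev norms for NLS on 2- and 3-dimensional manifolds, Anal. PDE 10 (2017).
\bibitem{RSK} C. Rubiliani, C. Shang and T. Kuwahara, Lieb-Robinson light cones in long-range bosonic systems, arXiv:2611.00776.
\bibitem{SHOE} N. Schuch, S.~K. Harrison, T.~J. Osborne and J. Eisert, Information propagation for interacting-particle systems, Phys. Rev. A 84, 032309 (2011).
\bibitem{SKK} C. Shang, D. Kim and T. Kuwahara, Polynomial and almost-linear light cones in lattice $\phi^4$ systems, arXiv:2612.09592.
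\bibitem{WH} Z. Wang and K.~R.~A. Hazzard, Tightening the Lieb-Robinson bound in locally interacting systems, PRX Quantum 1, 010303 (2020).
\bibitem{YL} C. Yin and A. Lucas, Finite speed of quantum information in models of interacting bosons at finite density, Phys. Rev. X 12, 021039 (2022).
\end{thebibliography}

\end{document}
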